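\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Sone{\mathbb{S}^1}
\def\cI{\mathcal{I}}
\def\cH{\mathcal{H}}
\def\Pb{P_{\beta}}
\def\les{\lesssim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Young's law for charged droplets]{A short proof of Young's law\\ for convex charged capillarity droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman, Novaga and Prade proved that an optimal convex charged droplet in a half-plane has a locally $C^{1,1}$ free boundary, wets a segment of positive length and, if its charge is small, obeys Young's law. We derive all three facts from four explicit competitors, the maximum principle and Dirichlet's principle. The proof gives an explicit range of charges.
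\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, $\alpha\in(0,n]$, $\beta\in(-1,1)$ and $Q>0$, and write $H:=\{x\in\R^n:x_n\ge0\}$. This paper concerns the problem
\begin{equation}\label{problem}
\min\left\{\Pb(E)+Q^2\cI_\alpha(E):\ E\subset H \text{ convex body},\ |E|=1\right\}.
\end{equation}
Convex bodies are compact and have interior points. The two terms are the capillary perimeter and the Riesz energy,
\begin{gather*}
\Pb(E):=\cH^{n-1}(\partial E\setminus\partial H)-\beta\,\cH^{n-1}(\partial E\cap\partial H),\\
\cI_\alpha(E):=\inf_\mu\int_{E\times E}k_\alpha(x-y)\,d\mu(x)\,d\mu(y),
\end{gather*}
where $\mu$ ranges over probability measures on $E$, $k_\alpha(z):=|z|^{\alpha-n}$ for $\alpha<n$, and $k_n(z):=-\log|z|$. One thinks of $E$ as a conducting drop of charge $Q$ on a substrate with adhesion coefficient $\beta$.

An uncharged drop meets the substrate at the angle $\gamma$ given by Young's law $\cos\gamma=\beta$, see \cite[Chapter 19]{Maggi}. Whether an electric field changes this angle at the microscopic scale is a basic question in electrowetting, see \cite{BHM,MB,SW}. Goldman, Novaga and Prade \cite{GNP} introduced \eqref{problem} in order to study it. The convexity constraint comes from \cite{GNR18}, where it serves to remove the ill-posedness found in \cite{GNR15}.

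We give simpler proofs of the two main results of \cite{GNP}. The first is existence.

\begin{theorem}\label{thm:existence}
The minimum in \eqref{problem} is attained for all $n,\alpha,\beta,Q$ as above.
\end{theorem}

The second and principal result concerns the case $n=\alpha=2$. The \emph{contact points} of $E$ are the endpoints of the segment $E\cap\partial H$. If this segment has positive length, the \emph{contact angles} are the openings of the tangent cones of $E$ at these points.

\begin{theorem}\label{thm:main}
Let $n=\alpha=2$, $\beta\in(-1,1)$ and $Q>0$. Every minimizer $E$ of \eqref{problem} has a boundary of class $C^{1,1}_{loc}$ away from the contact points, satisfies $\cH^1(\partial E\cap\partial H)>0$, and has contact angles $\gamma$ with $\cos\gamma\le\beta$. If $Q\le\bar Q:=\sqrt{1-\beta}$, then $\cos\gamma=\beta$ at both contact points.
\end{theorem}

In this statement only the explicit value of $\bar Q$ is new. The proof differs from that of \cite{GNP} in two main respects.

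The first is the treatment of the nonlocal term. The argument of \cite{GNP} rests on two results of \cite{GNR18}: the equilibrium measure of a convex body has a density in $L^p$ for some $p>2$, and this integrability controls the cost of a cut. It then passes from $C^1$ to $C^{1,\eta}$, and from there to $C^{1,1}$ by Schauder theory and a second cutting estimate. For a related problem, Ziener \cite{Ziener} has recently obtained $C^{1,1}$ regularity by another route, which combines shape differentiability of the logarithmic capacity with the abstract theory of \cite{LNP}; see also \cite{LP}. We use none of these results. Instead, for convex $F\subset E$, Dirichlet's principle gives
\[
\cI_2(F)-\cI_2(E)\les\int_{E\setminus F}|\nabla g_F|^2,
\]
where $g_F$ is the Green function of the \emph{competitor}. Since we choose the competitor, no regularity of $E$ is needed. A barrier shows that $g_F\les\dist(\cdot,F)^a$ for some $a>1/2$. Rounding off $E$ along an inscribed circle of radius $r$ therefore costs at most $Cr^{2a-2}|E\setminus F|$, while it saves at least $c\,r^{-1}|E\setminus F|$ in perimeter. For small $r$ there is thus nothing to round off, and $C^{1,1}$ regularity follows in one step. The same estimate shows that a cut along a chord of length $\ell$ costs $o(\ell)$. One cut then gives the positive contact length, and another gives $\cos\gamma\le\beta$.

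The second is the inequality $\cos\gamma\ge\beta$. In \cite{GNP} the volume constraint is replaced by a penalization. The resulting $\Lambda$-minimality does not imply this inequality \cite[Lemma 4.14]{GNP}, so segments in the free boundary have to be excluded separately. We keep the constraint. By scaling, if $Q^2<\Pb(E)$ then no small enlargement of $E$ lowers $\Pb$. But if $\cos\gamma<\beta$, the convex hull of $E$ and a nearby point of $\partial H$ is such an enlargement, whether or not the free boundary contains segments.

\begin{remark}
Several ideas are borrowed. The two competitors used at a contact point are variants of those in \cite[Theorems 4.12 and 4.15]{GNP}, and cutting is the method of \cite{GNR18}. The rescaling in Lemma \ref{lem:scaling} is that of \cite[Lemma 5.3]{GNP}, where it is used to exclude segments. Ball conditions have been derived from circles touching the boundary twice in \cite{CL,FFLM,CJP}, and rounding by inscribed discs appears in \cite{SZ}. That the field at a wedge is too weakly singular to affect the contact angle is the mechanism behind \cite{BHM,SW}. The existence proof follows \cite{GNR18,GNP}, with a dilation in place of the continuity result \cite[Lemma 2.1]{GNP}.
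\end{remark}

Like \cite{GNP}, we leave open whether $\cos\gamma=\beta$ for every charge.

Section \ref{sec:prelim} lists the classical facts that we use. Section \ref{sec:existence} contains the proof of Theorem \ref{thm:existence} and the scaling argument. The estimates for the logarithmic energy are in Section \ref{sec:inner}, and Theorem \ref{thm:main} is proved in Section \ref{sec:young}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $B_r(x)$ is the \emph{closed} ball of centre $x$ and radius $r$. For a convex body $F$ we put $P(F):=\cH^{n-1}(\partial F)$ and $d_F:=\dist(\cdot,F)$. On convex bodies, volume and perimeter are increasing under inclusion and continuous under Hausdorff convergence \cite{Schneider}.

\subsection{Riesz energies and Green functions}

By its definition, $\cI_\alpha$ is translation invariant and decreasing under inclusion, and for $\lambda>0$
\begin{equation}\label{dilation}
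\cI_\alpha(\lambda F)=\lambda^{\alpha-n}\cI_\alpha(F)\quad(\alpha<n),\qquad \cI_n(\lambda F)=\cI_n(F)-\log\lambda .
\end{equation}
Let $F\subset\R^2$ be a convex body. We recall from \cite[Chapters 3 and 4]{Ransford} that $\cI_2(F)$ is attained by a unique measure $\mu_F$, and that the Green function
\[
g_F(x):=\cI_2(F)+\int\log|x-y|\,d\mu_F(y)
\]
is continuous on $\R^2$, zero on $F$, positive and harmonic outside $F$, and solves $\Delta g_F=2\pi\mu_F$. If $B_\rho(o)\subset F$, then
\begin{equation}\label{disc}
g_F(x)\le\log(|x-o|/\rho)\qquad\text{for }x\notin F.
\end{equation}
Like every continuous subharmonic function, $g_F$ lies in $H^1_{loc}(\R^2)$. Mollifying the test function, we get
\begin{equation}\label{weak}
\int\nabla g_F\cdot\nabla\psi=-2\pi\int\psi\,d\mu_F\qquad\text{for }\psi\in H^1(\R^2)\cap C_c(\R^2).
\end{equation}
Finally, the gradient estimate for positive harmonic functions in a disc gives
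\begin{equation}\label{harnack}
|\nabla g_F|\le 2g_F/d_F\qquad\text{outside }F.
\end{equation}

\subsection{Capillarity}

For a convex body $F\subset H$ let $W(F):=\cH^{n-1}(F\cap\partial H)$. Projecting $\partial F\setminus\partial H$ onto $\partial H$ shows that $P(F)\ge2W(F)$. Hence
\begin{equation}\label{capillary}
\Pb(F)=P(F)-(1+\beta)W(F)\ge\frac{1-\beta}{2}P(F).
\end{equation}

\section{Existence of minimizers}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take a minimizing sequence $E_k$. By \eqref{capillary}, lowering a set until it touches $\partial H$ does not raise its energy, so we may assume that $0\in E_k$. Convex bodies of unit volume satisfy $\diam E\le C_nP(E)^{n-1}$, see \cite[Lemma 4.1]{EFT}. Thus $\Pb(E_k)\ge c(\diam E_k)^{1/(n-1)}$ with $c>0$, whereas $\cI_\alpha(E_k)\ge0$ for $\alpha<n$ and $\cI_n(E_k)\ge-\log\diam E_k$. The diameters are therefore bounded. By Blaschke's selection theorem, a subsequence converges in the Hausdorff distance to a convex body $E\subset H$ with $|E|=1$.

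Along it $P(E_k)\to P(E)$. Moreover $\limsup W(E_k)\le W(E)$, since every neighbourhood of $E\cap\partial H$ eventually contains $E_k\cap\partial H$. Hence $\Pb(E)\le\liminf\Pb(E_k)$. For $\lambda>1$, the dilation of $E$ by $\lambda$ about an interior point eventually contains $E_k$, so $\cI_\alpha(\lambda E)\le\liminf\cI_\alpha(E_k)$. Letting $\lambda\downarrow1$ and using \eqref{dilation}, we see that $E$ is a minimizer.
\end{proof}

From now on $n=\alpha=2$. The next lemma takes care of the volume constraint.

\begin{lemma}\label{lem:scaling}
Let $E$ minimize \eqref{problem} and let $F\subset H$ be a convex body.
\begin{itemize}
\item[(i)] If a translate of $F$ is contained in $E$, then
\[
\Pb(E)-\Pb(F)\le\Pb(E)\,(1-|F|)+Q^2\left(\cI_2(F)-\cI_2(E)\right).
\]
\item[(ii)] If $F\supset E$ and $Q^2|F|^{1/2}\le\Pb(E)$, then $\Pb(E)\le\Pb(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s:=|F|^{1/2}$. The set $F/s$ is admissible, so
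\[
\Pb(E)+Q^2\cI_2(E)\le s^{-1}\Pb(F)+Q^2\cI_2(F)+Q^2\log s .
\]
Multiplying by $s$ and using $\log s\le s-1$, we find
\[
\Pb(E)-\Pb(F)\le(1-s)\left(\Pb(E)-sQ^2\right)+sQ^2\left(\cI_2(F)-\cI_2(E)\right).
\]
In case (i) we have $0\le1-s\le1-|F|$ and $\cI_2(F)\ge\cI_2(E)$. In case (ii) both terms on the right are nonpositive.
\end{proof}

\section{Inner competitors and the logarithmic energy}\label{sec:inner}

In this section $E\subset\R^2$ is any convex body. Fix a point $o$ and radii $\rho,R>0$ with
\begin{equation}\label{radii}
B_{2\rho}(o)\subset E\subset B_R(o),\qquad M:=R/\rho\ge2 .
\end{equation}
By convexity, for $z\in E$ and $\tau\in[0,1]$ the point $z_\tau:=(1-\tau)z+\tau o$ satisfies
\begin{equation}\label{cone}
B_{\tau\rho}(z_\tau)\subset E\qquad\text{and}\qquad|z-z_\tau|\le M\tau\rho .
\end{equation}
An \emph{inner competitor} is a convex body $F$ with $B_\rho(o)\subset F\subset E$. The symbol $\les$ hides a constant that depends only on $\rho$ and $R$.

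\begin{lemma}\label{lem:barrier}
There is $a=a(M)\in(1/2,1)$ such that $g_F\les d_F^{\,a}$ for every inner competitor $F$.
\end{lemma}

\begin{proof}
Let $\theta:=\arctan(1/M)$ and choose $a\in(1/2,1)$ with $a(\pi-\theta)<\pi/2$. Given $p\in\partial F$, take polar coordinates $(s,\varphi)$, $|\varphi|\le\pi$, centred at $p$ and with $o$ in the direction $\varphi=\pi$. It suffices to prove that $g_F\les s^a$.

For $s\ge\rho$ this follows from \eqref{disc}. Next, $F$ contains the triangle spanned by $p$ and the diameter of $B_\rho(o)$ orthogonal to $p-o$. Hence $g_F=0$ on the sector $\{s\le\rho,\ |\varphi|\ge\pi-\theta\}$. On the remaining set $U:=\{0<s<\rho,\ |\varphi|<\pi-\theta\}$, the function $b:=s^a\cos(a\varphi)$ is harmonic and $s^a\les b\le s^a$. We have just seen that $g_F\les b$ on $\partial U$. Since $g_F$ is subharmonic, the same bound holds in $U$.
\end{proof}

\begin{lemma}\label{lem:energy}
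Every inner competitor $F$ satisfies
\[
\cI_2(F)-\cI_2(E)\les\int_{E\setminus F}|\nabla g_F|^2\les\int_{E\setminus F}\Big(\frac{g_F}{d_F}\Big)^2 .
\]
\end{lemma}

\begin{proof}
The second inequality is \eqref{harnack}. For the first, put $\delta:=\cI_2(F)-\cI_2(E)$ and $w:=g_F-g_E$. By Fubini's theorem $\int g_F\,d\mu_E-\int g_E\,d\mu_F=\delta$. As $g_E=g_F=0$ on $F$, this reads $\int g_F\,d(\mu_E-\mu_F)=\delta$. Thus \eqref{weak} gives
\[
\int\nabla w\cdot\nabla\psi=2\pi\delta\qquad\text{for all }\psi\in H^1(\R^2)\cap C_c(\R^2)\text{ with }\psi=g_F\text{ on }E .
\]
Since $\mu_E$ and $\mu_F$ have equal mass, $w$ is bounded and $\nabla w=O(|x|^{-2})$ at infinity. Take $\psi=\chi(\cdot/k)w$, with $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and let $k\to\infty$. We get $\int|\nabla w|^2=2\pi\delta$. By the Cauchy--Schwarz inequality, every $\psi$ as above then satisfies
\begin{equation}\label{dirichlet}
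2\pi\delta\le\int|\nabla\psi|^2 .
\end{equation}

We choose $\psi$ by reflection across $\partial E$. Assume that $o=0$. The gauge $j(x):=\inf\{t>0:x\in tE\}$ is $\rho^{-1}$-Lipschitz, and $|x|/R\le j(x)\le|x|/\rho$. The map $\sigma(x):=x/j(x)^2$ is an involution of $\R^2\setminus\{0\}$ which fixes $\partial E$ pointwise and exchanges its two sides. It satisfies $|D\sigma(x)|\les|x|^{-2}$ and $\rho^2\le|x|\,|\sigma(x)|\le R^2$. Set $\psi:=g_F$ on $E$ and $\psi:=g_F\circ\sigma$ outside $E$. This function is continuous, has compact support because $g_F=0$ on $B_\rho(0)$, and lies in $H^1$. The substitution $x=\sigma(z)$ gives
\[
\int_{\R^2\setminus E}|\nabla\psi|^2\le\int_E|\nabla g_F(z)|^2\,|D\sigma(\sigma(z))|^2\,|\det D\sigma(z)|\,dz\les\int_E|\nabla g_F|^2 .
\]
Since $\nabla g_F=0$ a.e.\ on $F$, the lemma follows from \eqref{dirichlet}.
\end{proof}

\begin{corollary}\label{cor:chord}
If an inner competitor $F$ is obtained by cutting $E$ along a chord of length $\ell$, then
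\[
|E\setminus F|+\cI_2(F)-\cI_2(E)\les\ell^{2a}.
\]
\end{corollary}

\begin{proof}
For $z\in E\setminus F$, some $z_\tau$ lies on the chord. By \eqref{cone}, $\tau\rho\le\ell$, so $z$ is within distance $M\ell$ of the chord. Moreover $t\le d_F(z)\le R$, where $t$ is the distance from $z$ to the line of the chord. As $-1<2a-2<0$, the two lemmas give
\[
|E\setminus F|+\cI_2(F)-\cI_2(E)\les\int_{E\setminus F}d_F^{\,2a-2}\les\ell\int_0^{M\ell}t^{2a-2}\,dt\les\ell^{2a}.\qedhere
\]
\end{proof}

\section{Regularity and Young's law in the planar case}\label{sec:young}

Now $E$ is a minimizer of \eqref{problem}. We keep the notation of Section \ref{sec:inner}, and let the constants depend also on an upper bound for $Q$. Note that $\Pb(E)\le2\pi R$.

\begin{theorem}\label{thm:regularity}
There is $r_0>0$ such that, for $0<r\le r_0$, every $x\in\partial E$ with $x_2>2Mr$ belongs to a disc of radius $r$ contained in $E$. Consequently, the outer normal of $E$ is unique and $r^{-1}$-Lipschitz on $\partial E\cap\{x_2>2Mr\}$.
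\end{theorem}

\begin{proof}
Assume that $2Mr<\rho$ and consider the compact convex set $K:=\{y:B_r(y)\subset E\}$. It contains $B_\rho(o)$, and \eqref{cone} with $\tau=r/\rho$ shows that $d_K\le Mr$ on $E$. Let $y\in\partial K$ be the point of $K$ closest to $x$. We shall prove that $x\in B_r(y)$.

\emph{Step 1: a sector containing $x$.} For $\nu\in\Sone$ put $h(\nu):=\max_{z\in E}\,(z-y)\cdot\nu-r$. This function is continuous and nonnegative, and
\begin{equation}\label{K}
y+v\in K\quad\Longleftrightarrow\quad v\cdot\nu\le h(\nu)\ \text{ for all }\nu\in\Sone .
\end{equation}
The set $A:=\{h=0\}$ consists of the directions in which $B_r(y)$ touches $\partial E$. It is compact, and it is nonempty since $y\in\partial K$. As $B_\rho(o)\subset K$, \eqref{K} gives $(o-y)\cdot\nu<0$ on $A$. So the convex cone $N$ generated by $A$ is a closed sector of opening less than $\pi$, possibly a ray, and the endpoints of the arc $J:=N\cap\Sone$ lie in $A$.

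We claim that $x\in y+N$. Otherwise there is a vector $v$ with $v\cdot(x-y)>0$ and $v\cdot\nu\le0$ on $A$. Adding to $v$ a small positive multiple of $o-y$, we may assume that $v\cdot\nu<0$ on $A$. Then $h$ has a positive minimum on $\{\nu\in\Sone:v\cdot\nu\ge0\}$, so $y+tv\in K$ for small $t>0$ by \eqref{K}. This point is closer to $x$ than $y$ is, a contradiction.

By \eqref{K} again, $(y'-y)\cdot(z-y)\le0$ for all $y'\in K$ and $z\in y+N$. Thus $y$ is the point of $K$ closest to any such $z$, and
\begin{equation}\label{small}
x\in E\cap(y+N)\subset B_{Mr}(y).
\end{equation}

\emph{Step 2: rounding.} Consider the convex body
\[
F:=\{z\in E:(z-y)\cdot\nu\le r\ \text{ for all }\nu\in J\}\supset B_r(y).
\]
Inside $y+N$ it coincides with $B_r(y)$. Outside $y+N$ it coincides with $E$, because there the maximum of $(z-y)\cdot\nu$ over $J$ is attained at an endpoint, which lies in $A$. By \eqref{small}, $E\setminus F\subset B_{2Mr}(x)$, and this disc meets neither $B_\rho(o)$ nor $\partial H$. So $F$ is an inner competitor and $W(F)=W(E)$.

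Let $u$ be the radial function of $E$ about $y$, so that $r\le u\le Mr$ on $J$. In polar coordinates,
\begin{equation}\label{gain}
\Pb(E)-\Pb(F)=\int_J\left(\sqrt{u^2+u'^2}-r\right)\ge\int_J(u-r)\ge\int_J\frac{u^2-r^2}{2Mr}=\frac{|E\setminus F|}{Mr}.
\end{equation}

\emph{Step 3: comparison.} We have $g_F=0$ on $\partial B_r(y)$ and, by Lemma \ref{lem:barrier}, $g_F\les r^a$ on $\partial B_{Mr}(y)$. The maximum principle in the annulus between these circles gives, for $z\in E\setminus F$,
\[
g_F(z)\les r^a\log\frac{|z-y|}{r}\le r^{a-1}(|z-y|-r)\le r^{a-1}d_F(z).
\]
The last inequality comes from the definition of $F$ with $\nu=(z-y)/|z-y|$. Now \eqref{gain}, Lemma \ref{lem:scaling}(i) and Lemma \ref{lem:energy} yield
\[
|E\setminus F|\les\left(r+r^{2a-1}\right)|E\setminus F| .
\]
Since $2a>1$, this forces $F=E$ for all $r$ below a threshold $r_0$ that does not depend on $x$. Then $x\in F\cap(y+N)\subset B_r(y)$.

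\emph{Step 4: the normal.} Let $x,x'\in\partial E$ both lie in discs of radius $r$ contained in $E$. The outer unit normals $\nu,\nu'$ at these points are then unique, and the centres are $x-r\nu$ and $x'-r\nu'$. From $x'-r\nu'+r\nu\in E$ we get $(x'-x+r(\nu-\nu'))\cdot\nu\le0$. Adding the symmetric inequality gives $r|\nu-\nu'|^2\le(x-x')\cdot(\nu-\nu')$, whence $|\nu-\nu'|\le|x-x'|/r$.
\end{proof}

\begin{lemma}\label{lem:length}
We have $W(E)>0$.
\end{lemma}

\begin{proof}
Suppose that $W(E)=0$, and lower $E$ until it touches $\partial H$. By minimality and \eqref{capillary}, the new set is again a minimizer with $W=0$. We may thus assume that $E\cap\partial H$ is a single point. For small $t>0$, the inner competitor $F:=E\cap\{x_2\ge t\}$ is cut along a chord of length $\ell>0$, and $\ell\to0$ as $t\to0$. We have
\[
\Pb(F-te_2)=P(F)-(1+\beta)\ell\le\Pb(E)-(1+\beta)\ell .
\]
Lemma \ref{lem:scaling}(i) and Corollary \ref{cor:chord} give $(1+\beta)\ell\les\ell^{2a}$, which is false for small $\ell$.
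\end{proof}

We turn to a contact angle $\gamma$. After a horizontal translation and possibly a reflection, $\gamma$ is the angle at the origin, and the origin is the right endpoint of $E\cap\partial H$. For $x\in H\setminus\{0\}$, let $\vartheta(x)\in[0,\pi]$ be the angle between $x$ and $-e_1$. Then
\[
\gamma=\sup\{\vartheta(x):x\in E\setminus\{0\}\}.
\]
Put $\gamma_\beta:=\arccos\beta\in(0,\pi)$.

\begin{lemma}\label{lem:lower}
We have $\gamma\ge\gamma_\beta$.
\end{lemma}

\begin{proof}
Suppose that $\gamma<\gamma_\beta$, and let $\xi:=(-\cos\gamma_\beta,\sin\gamma_\beta)$. The line $\R\xi$ meets $E$ only at the origin. For small $t>0$, by Lemma \ref{lem:length}, the parallel line through $-te_1$ meets $E$ in a chord from $-te_1$ to $q:=-te_1+\ell\xi$, where $\ell>0$ and $\ell\to0$ as $t\to0$. The part $F$ of $E$ to the left of this chord is an inner competitor. Passing from $E$ to $F$ shortens the contact set by $t$, and replaces the boundary arc from $0$ to $q$ with the chord. Since $q\cdot\xi=\beta t+\ell$ and $\vartheta(q)\le\gamma$,
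\[
\Pb(E)-\Pb(F)\ge|q|-\ell-\beta t=|q|-q\cdot\xi\ge|q|\left(1-\cos(\gamma_\beta-\gamma)\right).
\]
Here $|q|\ge\ell\sin\gamma_\beta$, while the left-hand side is $\les\ell^{2a}$ by Lemma \ref{lem:scaling}(i) and Corollary \ref{cor:chord}. This is impossible for small $\ell$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $Q^2<\Pb(E)$, then $\gamma\le\gamma_\beta$.
\end{lemma}

\begin{proof}
Suppose that $\vartheta(x)>\gamma_\beta$ for some $x\in E\setminus\{0\}$. For $t>0$ let $F$ be the convex hull of $E$ and $te_1$. Choose $q\in E$ maximizing $\vartheta(q-te_1)$, and call the maximum $\theta$. For small $t$ we have $\theta\ge\vartheta(x-te_1)>\gamma_\beta$. Passing from $E$ to $F$ lengthens the contact set by $t$, and replaces the boundary arc from $0$ to $q$ with the segment from $te_1$ to $q$. This segment has direction $\xi:=(-\cos\theta,\sin\theta)$, so
\[
\Pb(F)-\Pb(E)\le|q-te_1|-|q|-\beta t\le(q-te_1)\cdot\xi-q\cdot\xi-\beta t=t(\cos\theta-\beta)<0 .
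\]
Since $|F|\to1$ as $t\to0$, this contradicts Lemma \ref{lem:scaling}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:regularity}, $\partial E$ is $C^{1,1}_{loc}$ in $\{x_2>0\}$, and it is flat between the contact points. Lemmas \ref{lem:length} and \ref{lem:lower} give $\cH^1(\partial E\cap\partial H)>0$ and $\cos\gamma\le\beta$. By \eqref{capillary} and the isoperimetric inequality, $\Pb(E)\ge(1-\beta)\sqrt\pi>\bar Q^2$. So Lemma \ref{lem:upper} applies for $Q\le\bar Q$, and then $\cos\gamma=\beta$.
\end{proof}

\begin{remark}
The regularity estimate is uniform for $Q\le Q_0$, for any $Q_0>0$. Indeed, the proof of Theorem \ref{thm:existence} bounds $\diam E$ in terms of $\beta$ and $Q_0$, and the inradius of $E$ is at least $|E|/P(E)$. Hence the radii in \eqref{radii}, and with them $M$ and $r_0$, can be chosen to depend only on $\beta$ and $Q_0$.
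\end{remark}

\end{document}
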